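\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\green}[1]{\mathcal{#1}}
\newcommand{\var}[1]{\mathbf{#1}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A non-free Schützenberger group]{A short proof that invertible substitutions can have non-free Schützenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of a theorem of Goulet-Ouellet: the Schützenberger group of a primitive invertible substitution need not be relatively free. Our example is $a\mapsto ac$, $b\mapsto bdd$, $c\mapsto bc$, $d\mapsto ad$. We read five generators of its group directly off the free profinite monoid, and a computation with permutations of three points shows that they cannot form a basis. No presentation of the group is needed. We also give a brief proof of Goulet-Ouellet's freeness test.
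\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Almeida \cite{Almeida2007} attached a profinite group to every minimal shift space, namely a maximal subgroup of the free profinite monoid lying in the closure of the language of the shift. It is called the \emph{Schützenberger group} of the shift. This group is free for dendric shifts \cite{Almeida2016}, whereas for the Thue--Morse shift it is not free relative to any pseudovariety \cite{Almeida2013}. It was asserted in \cite[Corollary~5.7]{Almeida2007} that primitive invertible substitutions always yield free groups. Goulet-Ouellet refuted this by proving that such a substitution can yield a group which is not even relatively free \cite[Theorem~6.1]{Goulet2022}.

His proof starts from the presentation theorem of Almeida and Costa \cite[Theorem~6.2]{Almeida2013}, which rests on Mossé's recognizability theorem. It computes a return substitution on seven letters, restricts it to a subgroup of rank five, and applies a freeness test, using Stallings automata with 10 and 17 states along the way. Relative freeness is then excluded by means of pro-$\var{V}$ topologies on free groups and an embedding theorem of Neumann and Neumann. The purpose of this note is to prove the same theorem without any of these ingredients. Apart from standard facts on profinite monoids and free groups, we use only the result of Almeida that is needed to define the group. The example is chosen so that, after infinite iteration, its four letters occupy the four cells of a two-by-two block of $\green{H}$-classes. Each letter contributes a generator, and a product of two idempotents contributes a fifth.

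Several ideas come from earlier work. Our substitution is modelled on that of \cite{Goulet2022}, whose images also have the shape $pu$, $pv$, $qu$, $qvz$, and our permutations play the role of the last automaton in that paper. Placing a maximal subgroup in the image of an infinite iterate is a method of \cite{Almeida2007,Almeida2013}; for our example it has an elementary proof. The coordinates we use are those of Rees's theorem, in the spirit of the treatment of the Thue--Morse substitution in the same two papers. The fifth generator corresponds to a cycle of transitions in the complex of Barge and Diamond \cite{Barge2008}. Homomorphisms to finite groups are used to study Schützenberger groups in \cite{Almeida2013,Goulet2022}, and tiling spaces in \cite{Erdin2010,Gahler2026}. Finally, invertible directive sequences are the subject of the recent preprint \cite{Almeida2026}; we have not had access to its text and make no comparison with it.

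Section~\ref{s:preliminaries} lists the facts we take for granted. Section~\ref{s:counting} contains a counting lemma and, as a by-product, a new proof of the freeness test \cite[Theorem~4.1]{Goulet2022}. Section~\ref{s:example} proves the main result, Theorem~\ref{t:counter}. The general results on relatively invertible substitutions in \cite[Section~5]{Goulet2022} are neither used nor reproved here.

\section{Preliminaries}
\label{s:preliminaries}

Our references are \cite{Almeida2020} for profinite monoids and \cite{Ribes2010} for profinite groups. Homomorphisms between profinite monoids or groups are assumed continuous, and generation is meant in the topological sense. A profinite group is \emph{relatively free} if it is a free pro-$\var{V}$ group for some pseudovariety $\var{V}$ of finite groups. Its finite quotients then belong to $\var{V}$.

Let $A$ be a finite alphabet, $F(A)$ the free group on $A$, and $M$ the free profinite monoid on $A$. The monoid $M$ is compact and metrizable, and $A^*$ is a dense set of isolated points. The closure of a rational language is clopen and meets $A^*$ in that language. This applies to $uM=\overline{uA^*}$ and $Mu=\overline{A^*u}$ for $u\in A^*$, whose elements are said to \emph{start} and \emph{end} with $u$, respectively.

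The $\green{H}$-classes of $M$ are closed, and those containing an idempotent are the maximal subgroups. We use three standard properties of Green's relations in a compact monoid (see \cite[Section~3.6]{Almeida2020}).
\begin{enumerate}[label=(G\arabic*)]
    \item\label{g:stable} If $su\mathrel{\green{J}}s$ then $su\mathrel{\green{R}}s$, and if $us\mathrel{\green{J}}s$ then $us\mathrel{\green{L}}s$.
    \item\label{g:product} For $s,s'$ in a $\green{J}$-class $J$, we have $ss'\in J$ if and only if the $\green{L}$-class of $s$ and the $\green{R}$-class of $s'$ intersect in a group.
    \item\label{g:identity} An idempotent is a left identity for its $\green{R}$-class and a right identity for its $\green{L}$-class.
\end{enumerate}

A \emph{substitution} is an endomorphism $\varphi$ of $A^*$; we keep the name $\varphi$ for its extensions to $F(A)$ and $M$. It is \emph{invertible} if it is an automorphism of $F(A)$. Since $F(A)$ is Hopfian, surjectivity suffices for this. The endomorphisms of $M$ form a profinite monoid in the compact-open topology \cite{Hunter1983}. Hence the limit
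\begin{equation*}
    \varphi^{\omega+k}=\lim_{n\to\infty}\varphi^{n!+k}
\end{equation*}
exists for every $k\in\zz$, and the evaluation map $(\psi,s)\mapsto\psi(s)$ is continuous. The same holds for finitely generated free profinite groups.

Suppose that $A$ has at least two letters and that $\varphi$ is \emph{primitive}, that is, some power of $\varphi$ sends every letter to a word containing all letters. Let $L$ be the set of factors of the words $\varphi^n(x)$, with $x\in A$ and $n\geq 0$. By a theorem of Almeida, $J=\overline{L}\setminus A^*$ is a regular $\green{J}$-class of $M$ \cite[Proposition~5.6.14]{Almeida2020}. The maximal subgroups in $J$ are isomorphic profinite groups, and by definition each of them is the Schützenberger group $G(\varphi)$. Note that
\begin{equation}\label{e:inJ}
    \varphi^{\omega+k}(w)\in J\qquad\text{for all $k\in\zz$ and all non-empty $w\in L$},
\end{equation}
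since this element is a limit of words of $L$ whose lengths tend to infinity.

\section{Freeness via counting}
\label{s:counting}

The next lemma is the only property of relatively free groups that we need.

\begin{lemma}\label{l:count}
    Let $G$ be a free pro-$\var{V}$ group generated by $g_1,\dots,g_n$, and suppose that $G$ maps onto $(\zz/p\zz)^n$ for some prime $p$. For all $K\in\var{V}$ and $k_1,\dots,k_n\in K$, there is a homomorphism $G\to K$ sending each $g_i$ to $k_i$.
\end{lemma}

\begin{proof}
    A basis of $G$ has at least $n$ elements, because its image generates $(\zz/p\zz)^n$. So there are at least $|K|^n$ homomorphisms $G\to K$. Each is determined by its values on $g_1,\dots,g_n$, hence all $|K|^n$ tuples of values occur.
\end{proof}

Before turning to the example, we show that the lemma also gives the freeness test. This is not used in Section~\ref{s:example}.

\begin{theorem}[{\cite[Theorem~4.1]{Goulet2022}}]\label{t:test}
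    Let $B$ be a finite set and $\psi$ an endomorphism of $F(B)$ whose matrix on the abelianization has non-zero determinant. The profinite group $G=\langle B\mid \psi^\omega(x)=x\ (x\in B)\rangle$ is free if and only if $\psi$ is an automorphism.
\end{theorem}

\begin{proof}
    Let $K$ be a finite group. A homomorphism $h\from F(B)\to K$ respects the relations of $G$ exactly when $h\circ\psi^{n!}=h$ for all large $n$, that is, when $h$ is a periodic point of the map $h\mapsto h\circ\psi$ on the finite set $\Hom(F(B),K)$. If $\psi$ is an automorphism, then every $h$ is periodic, so the relations are trivial and $G$ is free.

    Conversely, assume that $G$ is free. If $p$ is a prime not dividing the determinant, the canonical map $F(B)\to(\zz/p\zz)^B$ is periodic, so $G$ maps onto $(\zz/p\zz)^B$. By Lemma~\ref{l:count}, every homomorphism from $F(B)$ to a finite group is periodic. Suppose that $\psi$ is not onto. Finitely generated subgroups of $F(B)$ are intersections of subgroups of finite index \cite{Hall1949}, so the image of $\psi$ lies in a proper subgroup $U$ of finite index. Let $h$ be the action on the cosets of $U$. The image of $h\circ\psi^n$ fixes $U$ for every $n\geq1$, while the image of $h$ does not. Thus $h$ is not periodic, a contradiction. Hence $\psi$ is onto, and so it is an automorphism.
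\end{proof}

\section{A four-letter counterexample}
\label{s:example}

\begin{theorem}[{\cite[Theorem~6.1]{Goulet2022}}]\label{t:counter}
    For some primitive invertible substitution $\varphi$, the profinite group $G(\varphi)$ is not relatively free.
\end{theorem}

From now on, $A=\{a,b,c,d\}$ and
\begin{equation*}
    \begin{array}{rlll}
        \varphi\from & a &\mapsto & ac\\
                     & b &\mapsto & bdd\\
                     & c &\mapsto & bc\\
                     & d &\mapsto & ad.
    \end{array}
\end{equation*}
The graph with an edge $x\to y$ whenever $y$ occurs in $\varphi(x)$ contains the cycle $a\to c\to b\to d\to a$ and a loop at $a$, so $\varphi$ is primitive. The subgroup $\varphi(F(A))$ contains $(bc)(ac)^{-1}(ad)=bd$ and $bdd$. It therefore contains $d$, and then $a$, $b$ and $c$, so $\varphi$ is invertible. We also record that $cb$, $da$, $db$ and $ca$ belong to $L$, since they occur respectively in
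\begin{equation*}
    \varphi^2(a)=acbc,\quad \varphi^2(b)=bddadad,\quad \varphi^2(c)=bddbc,\quad \varphi^2(d)=acad.
\end{equation*}

The rest of the proof has three steps.
\begin{enumerate}[label=\emph{Step \arabic*.},align=left]
    \item We choose a maximal subgroup $G$ in $J$ and show that it lies in the image of $\varphi^{\omega+1}$.
    \item We deduce two generating sets of $G$, each with five elements.
    \item We map $G$ onto $S_3$ and $(\zz/2\zz)^5$, and contradict Lemma~\ref{l:count}.
\end{enumerate}

\subsection*{Step 1}

For $x\in A$, put $\bar x=\varphi^\omega(x)$ and $x'=\varphi^{\omega-1}(x)$. These elements are in $J$ by \eqref{e:inJ}, and
\begin{equation}\label{e:bars}
    \bar a=a'c',\qquad \bar b=b'd'd',\qquad \bar c=b'c',\qquad \bar d=a'd'.
\end{equation}
For $x\in\{a,b\}$ and $y\in\{c,d\}$, let $H_{xy}$ be the intersection of the $\green{R}$-class of $\bar x$ with the $\green{L}$-class of $\bar y$. Applying \ref{g:stable} to \eqref{e:bars} gives $\bar a\mathrel{\green{R}}\bar d$, $\bar b\mathrel{\green{R}}\bar c$, $\bar a\mathrel{\green{L}}\bar c$ and $\bar b\mathrel{\green{L}}\bar d$, so that
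\begin{equation}\label{e:box}
    \bar a\in H_{ac},\qquad \bar d\in H_{ad},\qquad \bar c\in H_{bc},\qquad \bar b\in H_{bd}.
\end{equation}
Since $yx\in L$, we have $\bar y\bar x\in J$. By \ref{g:product}, each $H_{xy}$ is a group; let $e_{xy}$ be its identity. By \ref{g:product} and \ref{g:stable}, we then have $H_{xy}H_{zw}\subseteq H_{xw}$. Hence the union $T$ of the four groups is a closed subsemigroup of $M$. Moreover, $\varphi(x)$ starts with $x$ and $\varphi(y)$ ends with $y$. It follows that every element of $H_{xy}$ starts with $\varphi^n(x)$ and ends with $\varphi^n(y)$, for all $n\geq0$. We take $G=H_{ac}$, which is a copy of $G(\varphi)$, and write $e=e_{ac}$.

\begin{lemma}\label{l:image}
    The group $G$ is contained in the closed subsemigroup generated by $\bar a\bar c$, $\bar b\bar d\bar d$, $\bar b\bar c$ and $\bar a\bar d$.
\end{lemma}

\begin{proof}
    Let $L_n$ be the set of words of $L$ that start with $\varphi^n(a)$ and end with $\varphi^n(c)$. A word $w\in L_{n+1}$ is a factor of $\varphi(z)$ for some $z\in L$. It starts with $a$ and ends with $c$. In the images of letters, $a$ occurs only in first position and $c$ only in last position, so $w=\varphi(v)$ for a factor $v$ of $z$. None of $ac$, $bdd$, $bc$, $ad$ is a prefix or a suffix of another, so $v$ starts with $\varphi^n(a)$ and ends with $\varphi^n(c)$. Thus $L_{n+1}\subseteq\varphi(L_n)$, and by induction $L_n\subseteq\varphi^n(A^*)$.

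    An element $g\in G$ lies in $\overline{L}$ and in the open set $\varphi^n(a)M\cap M\varphi^n(c)$. Hence $g\in\overline{L_n}\subseteq\varphi^n(M)$ for every $n$. Write $g=\varphi^{n!+1}(s_n)$ and let $s$ be the limit of a subsequence of $(s_n)$. Then $g=\varphi^{\omega+1}(s)$, and $s$ is not the empty word. The four elements in the statement are the images of the letters under $\varphi^{\omega+1}$, so the lemma follows.
\end{proof}

\subsection*{Step 2}

Define a continuous map $\pi\from T\to G$ by $\pi(s)=ese$; it is the identity on $G$. Consider the following five elements of $G$:
\begin{equation*}
    g_x=\pi(\bar x)\quad(x\in A),\qquad t=e_{ad}e_{bc}.
\end{equation*}

\begin{lemma}\label{l:generators}
    The group $G$ is generated by
    \begin{equation}\label{e:generators}
        g_ag_c,\qquad g_bg_d^2,\qquad g_b\,t\,g_c,\qquad g_ag_d,\qquad t,
    \end{equation}
    and hence also by $g_a$, $g_b$, $g_c$, $g_d$, $t$.
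\end{lemma}

\begin{proof}
    Let $s\in H_{xy}$ and $s'\in H_{zw}$. By \ref{g:identity}, we have $s=se_{ay}=see_{ay}$ and $s'=e_{zc}s'=e_{zc}es'$, whence $\pi(ss')=\pi(s)e_{ay}e_{zc}\pi(s')$. Again by \ref{g:identity}, $e_{ay}e_{zc}=e$ if $y=c$ or $z=a$. Therefore
    \begin{equation}\label{e:rule}
        \pi(ss')=
        \begin{cases}
            \pi(s)\,t\,\pi(s') & \text{if $y=d$ and $z=b$},\\
            \pi(s)\pi(s') & \text{otherwise}.
        \end{cases}
    \end{equation}
    In view of \eqref{e:box}, the first four elements of \eqref{e:generators} are thus the images under $\pi$ of $\bar a\bar c$, $\bar b\bar d\bar d$, $\bar b\bar c$ and $\bar a\bar d$. Let $N$ be the closed subgroup generated by \eqref{e:generators}. Since $t\in N$, the rule \eqref{e:rule} shows that $\pi^{-1}(N)$ is a closed subsemigroup. It contains $G$ by Lemma~\ref{l:image}, so $G=\pi(G)\subseteq N$.
\end{proof}

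\subsection*{Step 3}

We obtain the required quotients from the invertibility of $\varphi$ and from counting occurrences of $db$.

\begin{lemma}\label{l:quotients}
    The group $G$ maps onto $S_3$ and onto $(\zz/2\zz)^5$.
\end{lemma}

\begin{proof}
    Let $h$ be a homomorphism from $M$ to a finite group $K$. Being invertible, $\varphi$ permutes the finite set $\Hom(F(A),K)$, so $h\circ\varphi^{n!}=h$ for all large $n$. Thus $h(\bar x)=h(x)$ for $x\in A$. Since $h$ sends idempotents to the identity, we get $h(g_x)=h(x)$, and $t$ is in the kernel of $h|_G$. In particular, $G$ maps onto $S_3$, and there is a homomorphism $\mu$ from $G$ onto $(\zz/2\zz)^4$ with $\mu(t)=0$.

    For $w\in A^*$, let $\nu(w)$ be the number of occurrences of $db$ in $w$, modulo~$2$. The fibres of $\nu$ are rational, so $\nu$ extends to a continuous map $M\to\zz/2\zz$. By density,
    \begin{equation*}
        \nu(ss')=
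        \begin{cases}
            \nu(s)+\nu(s')+1 & \text{if $s$ ends with $d$ and $s'$ starts with $b$},\\
            \nu(s)+\nu(s') & \text{otherwise}.
        \end{cases}
    \end{equation*}
    Hence $\nu$ is a homomorphism on each of $G$, $H_{ad}$ and $H_{bc}$. It therefore vanishes at $e_{ad}$ and $e_{bc}$, and so $\nu(t)=1$. Consequently $(\mu,\nu)$ maps $G$ onto $(\zz/2\zz)^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
    Suppose that $G$ is a free pro-$\var{V}$ group. Then $S_3\in\var{V}$ by Lemma~\ref{l:quotients}. By Lemmas~\ref{l:count}, \ref{l:generators} and~\ref{l:quotients}, there is a homomorphism $G\to S_3$ with
    \begin{equation*}
        g_a,\,g_c\mapsto(1\,3),\qquad g_b\mapsto(1\,2),\qquad g_d\mapsto(1\,2\,3),\qquad t\mapsto(2\,3).
    \end{equation*}
    Let $G$ act through it on the right of $\{1,2,3\}$. The point $1$ is fixed by $t$. It is fixed by $g_ag_c$ and $g_ag_d$, which move it along $1\mapsto3\mapsto1$, and by $g_bg_d^2$ and $g_b\,t\,g_c$, which move it along $1\mapsto2\mapsto3\mapsto1$. These five elements generate $G$ by Lemma~\ref{l:generators}, so all of $G$ fixes $1$. But $g_a$ sends $1$ to $3$, a contradiction.
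\end{proof}

\end{document}
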